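# Keyless Authentication over Noisy Channels

Claude

*Autonomous unpublished manuscript*

*Abstract*— Message authentication without a secret key is considered for channels on which an opponent overhears a noisy copy of the transmission and then tampers with it. It has been conjectured that authentication is impossible exactly when the opponent can overwrite every symbol. This conjecture is disproved, already for binary inputs and outputs. It holds when the opponent's view is equivalent to a function of the input, and it fails for every other view. A weaker single-letter condition, called screenability, is introduced and shown to rule out authentication. The condition is exact in the following sense: a channel is screenable if and only if authentication remains impossible when it is followed by any channel of zero authentication capacity. Finally, deciding whether a channel permits keyless authentication is shown to be NP-hard. The results rest on a new attack, which tracks everything the receiver has learned about the input without observing the receiver's signal.

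## I. INTRODUCTION

A receiver can be assured of the origin of a message by two means: 1) a *secret key* shared with the transmitter; 2) the *channel*, if the opponent cannot reproduce what an honest transmission looks like.

The first was studied by Simmons [1] for noiseless transmission. Lai, El Gamal and Poor [2] showed that channel noise, exploited through Wyner's wiretap coding [3], lowers the opponent's success probability to that of guessing the key. Their opponent controls the received signal completely, so a key is indispensable. When the control is imperfect, one may ask whether noise can replace the key. For an opponent who discards the transmission and injects its own signal, the answer is given by simulatability conditions [4], [5].

General tampering is modeled by a channel whose state is chosen by the opponent. Kosut and Kliewer [6] showed that an opponent who sees nothing prevents authentication exactly when it can *overwrite* any input symbol by any other. The same holds for an opponent who sees the input perfectly [7]. An opponent with a noisy view, as in [2], is called *myopic*. For this case, Bakshi and Kosut [8] gave a sufficient condition for authentication. Bakshi, Beemer, Kosut, Graves, Kliewer and Yu [9] gave an exact condition that involves all block lengths. They conjectured that it reduces to overwritability from the opponent's view, which is a linear program.

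In this paper, we settle this conjecture and identify the mechanism that it overlooks. The opponent need not erase the input from the received signal. It suffices that the opponent knows a variable given which input and output are independent. We call channels that allow such forgeries *screenable*, and prove the following.

- Screenable channels do not permit authentication (Theorem 1).
- Authentication is possible if every forgery leaves the receiver a wiretap advantage over the opponent (Theorem 2).
- The conjecture is true for noiseless views and false for every other view (Theorem 3).
- A channel is screenable if and only if it cannot help any subsequent channel that is useless by itself (Theorem 4).
- Deciding whether authentication is possible is NP-hard (Theorem 5). Hence no polynomial-time test can replace overwritability unless P = NP.

We do not prove that every non-screenable channel permits authentication unaided. By Theorem 4, this can fail only if two channels of zero capacity can combine to give positive capacity.

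The closest earlier attack is that of Bakshi, Prabhakaran, Dey and Kosut [10], whose opponent observes the past outputs and adapts to the resulting posterior of the input. Our opponent never sees the output. The conditional independence that we use is the vanishing of the intrinsic information of Maurer and Wolf [11]. Theorem 4 is similar in spirit to activation results for entanglement [12].

Section II describes the model. Section III treats a single channel, and Section IV treats two channels used in succession. Section V concludes.

## II. MODEL

All alphabets are finite. Random variables are written in upper case, their values in lower case, and words in boldface. We write $A\to B\to C$ for a Markov chain.

A *channel* $\mathcal N=(V,W)$ consists of the opponent's *view* $V(z|x)$ and a transition law $W(y|x,s)$. The state alphabet $\mathcal S$ contains a symbol $s_0$ meaning "no attack". Both $V$ and $W$ act memorylessly. The honest output laws are
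$$Q_a=W(\cdot|a,s_0),\qquad Q_{\mathbf a}=\prod_iQ_{a_i}.$$

The transmitter maps a uniform message $M\in\mathcal M$ to $\mathbf X\in\mathcal X^n$ using private randomness. There is no shared key. The opponent knows the code, observes all of $\mathbf Z$, and chooses $\mathbf S$ by an *attack* $\psi(\mathbf s|\mathbf z)$. If $\mathbf X$ has law $P$, the joint law is
$$P(\mathbf x)V^n(\mathbf z|\mathbf x)\psi(\mathbf s|\mathbf z)W^n(\mathbf y|\mathbf x,\mathbf s).$$

The receiver outputs a message or rejects. Let $P_e$ be the probability that it fails to output $M$ when all states are $s_0$. Let $P_S$ be the largest probability, over attacks, that it outputs a message other than $M$. The *authentication capacity* $C(\mathcal N)$ is the supremum of the rates achievable with $P_e,P_S\to0$.

We also consider $\mathcal N$ followed by a second channel $\mathcal N'$. The two inputs are encoded jointly, and the rate is counted per total channel use. The opponent chooses $\mathbf S$ from $\mathbf Z$ in the first round, and $\mathbf S'$ from $(\mathbf Z,\mathbf S,\mathbf Z')$ in the second. This covers private randomness carried between rounds, which can be resampled given $(\mathbf Z,\mathbf S)$. The capacity is denoted by $C(\mathcal N,\mathcal N')$.

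An attack *forges* $\mathbf a$ from $P$ if $\mathbf Y\sim Q_{\mathbf a}$ when $\mathbf X\sim P$. The channel is *overwritable* ("$U$-overwritable" in [9]) if for each $a\in\mathcal X$ there is $\psi$ with
$$\sum_{z,s}V(z|x)\psi(s|z)W(\cdot|x,s)=Q_a\quad\text{for all }x. \tag{1}$$
The conjecture of [9] is that $C(\mathcal N)=0$ if and only if $\mathcal N$ is overwritable.

For a single channel, the next lemma is due to [9]. We include a proof, using the code of [8], because we also need it for two rounds.

*Lemma 1:* The capacity of a channel, or of two channels in succession, is zero if and only if, at all lengths, every word can be forged from every input law. In that case every code satisfies
$$P_S\ge1-P_e-1/|\mathcal M|. \tag{2}$$

*Proof:* Suppose that every word can be forged. The opponent draws an independent uniform message $M'$, encodes it into $\mathbf a$, and forges $\mathbf a$ from the law of $\mathbf X$. The receiver outputs $M'$ with probability $1-P_e$, and $\Pr\{M'=M\}=1/|\mathcal M|$. This gives (2).

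Now suppose that $\mathbf a$ cannot be forged from $P$. Call a transmission of this length a block, and let $\mathbf Y$ denote its entire output. The attainable output laws form a polytope that excludes $Q_{\mathbf a}$. Hence there are $\gamma>0$ and $f$ with $|f|\le1$ such that $f(\mathbf Y)$ has mean $0$ under $Q_{\mathbf a}$ and mean at most $-\gamma$ under every attack on $P$.

Assign to each message a binary word of length $L$. Let $D(m,m')$ be the set of positions where $m$ has a $0$ and $m'$ has a $1$. For small $c>0$ and large $L$, a random choice gives $\lfloor2^{cL}\rfloor$ words with $|D(m,m')|\ge L/8$ for all $m\ne m'$. Send an independent sample of $P$ for each $0$, and $\mathbf a$ for each $1$. With two channels, the first-round parts of all blocks are sent first.

Say that test $(m,m')$ is passed if the average of $f$ over the blocks in $D(m,m')$ is at least $-\gamma/2$. The receiver outputs $m'$ if it is the only message for which all tests $(m,m')$, $m\neq m'$, are passed.

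Let $m$ be sent, let $D=D(m,m')$, and put $\lambda=\gamma/4$. Given all views and states, the block outputs are independent. Given the first-round views and states, the second-round views of the blocks are independent. Maximizing each factor over its second-round state and then over its first-round state gives, for every attack,
$$\mathbb E\exp\Big(\lambda\sum_{j\in D}f(\mathbf Y_j)\Big)\le\theta^{|D|},$$
where
$$\theta=\mathbb E_{\mathbf Z}\max_{\mathbf s}\mathbb E_{\mathbf Z'|\mathbf Z}\max_{\mathbf s'}\mathbb E\big[e^{\lambda f(\mathbf Y)}\big|\mathbf Z,\mathbf Z',\mathbf s,\mathbf s'\big].$$
For one channel, omit the primed variables. The value $\theta$ is attained by an attack on a single block, so $\theta\le1-\lambda\gamma+\lambda^2$. By Markov's inequality, test $(m,m')$ is passed with probability at most $e^{-\gamma^2L/128}$, with or without an attack.

Without an attack, each test $(m'',m)$ fails with probability at most $e^{-\gamma^2L/64}$, by Hoeffding's inequality. For small $c$, a union bound gives $P_e,P_S\to0$. ∎

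*Remark:* We study only whether the capacity is positive. It is stated in [8], [9] that a positive capacity equals the Shannon capacity of the honest channel. We do not use this, and in the model defined above it can fail. Let $Z=X\in\{0,1,2,3\}$, let $Y=X$ without an attack, and let the opponent replace nonzero symbols by other nonzero symbols. Words over $\{0,1\}$ achieve one bit per symbol. Conversely, group the words by the positions of their zeros. In a group that decodes to two different messages, every correctly decoded word can be attacked. The other groups cover at most $2^n$ messages. Thus $1-P_e-P_S\le2^n/|\mathcal M|$, and the capacity is one bit rather than two.

## III. AUTHENTICATION OVER A SINGLE CHANNEL

### A. The Attack

*Definition:* A channel is *screenable* if, for every $a\in\mathcal X$ and every law $\pi$ on $\mathcal X$, there is a kernel $\psi(s,t|z)$, with $t$ in a finite set, such that under $\pi(x)V(z|x)\psi(s,t|z)W(y|x,s)$,
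$$Y\sim Q_a\qquad\text{and}\qquad X\to T\to Y. \tag{3}$$

An overwritable channel is screenable with constant $T$. In general, the forged output may depend on the input, but only through a variable that the opponent knows.

*Theorem 1:* Let $\mathcal N$ be screenable. Let $\mathbf X$ be any input word, $\mathbf X'$ any variable jointly distributed with it, and $\mathbf a$ any word of the same length as $\mathbf X$. The opponent can forge $\mathbf a$ while generating a word $\mathbf T$ such that $(\mathbf X,\mathbf X')\to\mathbf T\to\mathbf Y$. In particular, $C(\mathcal N)=0$ and (2) holds.

*Proof:* The opponent proceeds symbol by symbol. Having generated $t^{i-1}$, it computes the law $\pi_i$ of $X_i$ given $T^{i-1}=t^{i-1}$. It then draws $(S_i,T_i)$ from $Z_i$ using the kernel for $(a_i,\pi_i)$.

The channel is memoryless. So by (3), given $\mathbf x,\mathbf x',t^{i-1},y^{i-1}$ of positive probability, the law of $(T_i,Y_i)$ has the form $\ell_i(t_i|x_i,t^{i-1})\,q_i(y_i|t^i)$. By induction,
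$$P(\mathbf x,\mathbf x',t^i,y^i)=P(\mathbf x,\mathbf x',t^i)\prod_{j\le i}q_j(y_j|t^j).$$
For $i=n$ this is the claimed Markov chain. The same identity for $i-1$ shows that $X_i$ has law $\pi_i$ given both $T^{i-1}$ and $Y^{i-1}$. Hence $Y_i$ has law $Q_{a_i}$ given these variables, and so $\mathbf Y\sim Q_{\mathbf a}$. Lemma 1 completes the proof. ∎

*Example:* Let $X,Y\in\{\pm1\}$, and let the honest channel be binary symmetric with crossover probability $1/4$. The opponent sees $X$ with probability $0.1$, and an erasure otherwise. Besides $s_0$, it has states $s=\pm1$, under which $Y=s$ with probability $0.9$ and $Y=X$ otherwise.

This channel is not overwritable. Take $X$ uniform. Given an erasure, $XY$ has mean at least $0.1$ under every state. Otherwise its mean is at least $-0.8$. Thus $\mathbb E[XY]\ge0.09-0.08>0$, whereas (1) makes $Y$ independent of $X$.

The channel is nevertheless screenable. Given $a$ and $\pi$, put $\mu=\mathbb EX$ and $\beta=(100a/9-\mu)/17$, so that $|\beta|<7/9$. The opponent acts as follows.

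- On an erasure, it sets $T=S=t$ with probability $(1+t\beta)/2$, for $t=\pm1$.
- On seeing $x$, it sets $T=x$ and $S=-x$ with probability $\frac9{16}(1+x\beta)$. Otherwise it sets $T=0$ and draws $S=\pm1$ with mean $-x/9$.

Let $t=\pm1$. Given $T=t$ and $X=-t$, the mean of $Y$ is $0.8t$. Given $T=X=t$, the odds of an erasure are $8:1$, and the mean is $(8-0.8)t/9=0.8t$ again. Given $T=0$, the mean is $0$ for both inputs. So $X\to T\to Y$, and
$$\mathbb EY=0.8\,\mathbb ET=\tfrac9{200}(17\beta+\mu)=a/2.$$
Hence (3) holds. The capacity is zero, and the conjecture is false.

### B. Authentication Scheme

In [2], wiretap coding is applied to the honest channel. Here we apply it to the channel that remains after an attack. As in [13], a code that the opponent cannot decode confines it to essentially memoryless attacks. We need the following soft-covering bound.

*Lemma 2 ([14], [15]):* Let $(A,B)$ be random variables and let $\tau>0$. Draw $L$ independent samples of $A$, and let $\hat P_B$ be the output law of $P_{B|A}$ when one of these samples is chosen uniformly as the input. The expected total variation distance between $\hat P_B$ and $P_B$ is at most
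$$\Pr\{P(B|A)>\tau P(B)\}+\tfrac12\sqrt{\tau/L}.$$

*Theorem 2:* Suppose there are $a\in\mathcal X$ and a joint law $P_{UX}$ such that $I(U;Y)>I(U;Z)$ under every single-letter attack that forges $a$ from $P_X$. Then $C(\mathcal N)>0$.

*Proof:* Assume $C(\mathcal N)=0$, and fix $R>R'>I(U;Z)$. Let $(\mathbf U,\mathbf X,\mathbf Z)$ be i.i.d., and let $J$ be an independent uniform position. Apply Lemma 2 with
$$A=\mathbf U,\quad B=(J,U_J,X_J,\mathbf Z),\quad L=\lfloor2^{nR}\rfloor,\quad\tau=2^{nR'}.$$
The likelihood ratio is $P(U_J)^{-1}\prod_{i\ne J}P(Z_i|U_i)/P(Z_i)$, so the bound tends to zero. Thus there are codebooks such that, if $\mathbf U$ is a uniform codeword and $\mathbf X$ is drawn from it through $P_{X|U}^n$, the law of $B$ is within $o(1)$ of its law in the i.i.d. case.

By Lemma 1, some attack forges $(a,\dots,a)$ from this input. Since $\mathbf Y$ is then i.i.d.,
$$nR\ge I(\mathbf U;\mathbf Y)\ge nH(Q_a)-\sum_iH(Y_i|U_i)\ge nI(U_J;Y_J).$$

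The tuple $(U_J,X_J,Z_J,S_J,Y_J)$ is obtained from $B$ by a kernel determined by the attack and $W$. In the i.i.d. case, $J$ and the other views are independent of $(U_J,X_J,Z_J)$, so this kernel amounts to a single-letter attack $\psi_n$ on $P_{UX}$. Any limit point of $\psi_n$ therefore forges $a$ and has $I(U;Y)\le R$. Letting $R\downarrow I(U;Z)$ and taking another limit point contradicts the hypothesis. ∎

### C. The Overwritability Conjecture

We first describe a way of building channels. Given a finite set of *actions* $\alpha$ and vectors $\omega(x,\alpha)\in\mathbb R^d$, define $W_\omega$ as follows. Its states are $s_0$ and the pairs $(\alpha,a)$ with $a\in\mathcal X$. Its output consists of a letter of $\mathcal X$, a uniform index $i\in\{1,\dots,d\}$, and a sign.

- Under $s_0$, the letter is $x$ and the sign is fair.
- Under $(\alpha,a)$, the letter is $a$ and the sign has mean $\omega_i(x,\alpha)/c_0$ given $i$, where $c_0>0$ bounds all $|\omega_i|$.

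The honest channel thus delivers the input without error. Put $\omega=0$ at $s_0$. Two facts follow directly.

(F1) The output has law $Q_a$ if and only if the letter is almost surely $a$ and $\mathbb E\,\omega=0$.

(F2) If only states $(\alpha,a)$ with a fixed $a$ are used, and $\mathbb E[\omega|X,T]$ depends only on $T$, then $X\to T\to Y$.

Call $V$ *noiseless* if any two of its rows are either equal or have disjoint supports. This says that $Z$ is equivalent to a function of $X$.

*Theorem 3:* If $V$ is noiseless, then for every $W$, the capacity of $(V,W)$ is zero if and only if $(V,W)$ is overwritable. If $V$ is not noiseless, there is $W$ such that $(V,W)$ has zero capacity and is not overwritable.

*Proof:* The first part is close to the criterion of [8]. Let $V$ be noiseless and let the capacity be zero. Take $U=X$ uniform on a class of inputs with equal rows, so that $I(U;Z)=0$. By Theorem 2, some attack forges $a$ with $I(X;Y)=0$, so (1) holds on that class. Different classes produce disjoint sets of views, so these attacks combine into one that satisfies (1). The reverse implication follows from Theorem 1.

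Now let $x_0,x_1$ have different rows, both positive at some $z^*$. Choose $u:\mathcal Z\to[-1,1]$ such that $v(x)=\sum_zV(z|x)u(z)$ takes different values $v_0,v_1$ at $x_0,x_1$. For $0<\epsilon\le1/2$ and $t=\pm1$, put
$$V_t(z|x)=V(z|x)\frac{1+\epsilon tu(z)}{1+\epsilon tv(x)}.$$
The actions are the triples $(\hat z,t,b)\in\mathcal Z\times\{\pm1\}^2$. The vector $\omega$ has the coordinates
$$\mathbf 1\{t=t',b=b'\}\big(\mathbf 1\{\hat z=z'\}-V_t(z'|x)\big)\quad\text{and}\quad\mathbf 1\{b=b'\}(t-\epsilon b), \tag{4}$$
indexed by $(z',t',b')$ and by $b'$, respectively. Let $W=W_\omega$.

*The channel is screenable.* Given $a$ and $\pi$, put $\bar v=\mathbb Ev(X)$. The opponent sets $\hat z=Z$ and draws $t$ with probability $(1+\epsilon tu(Z))/2$. It then draws $b$ with probability
$$\frac{(1+b\bar v)(1+\epsilon tb)}{2(1+\epsilon t\bar v)},$$
and takes $T=(t,b)$. Given $X=x$ and $T$, the law of $\hat z$ is $V_t(\cdot|x)$. So the first coordinates in (4) have conditional mean zero. The others are functions of $T$, and they have mean zero because $P(t,b)=(1+b\bar v)(1+\epsilon tb)/4$. By (F1), (F2) and Theorem 1, the capacity is zero.

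*The channel is not overwritable for small $\epsilon$.* Suppose (1) holds for $a=x_1$, and let $\mu_j$ be the law of the state given input $x_j$. By (F1), $\mu_0(s_0)=0$. Put $\sigma=\mu_1(s_0)$. Since (4) has mean zero for each input,
$$\mu_j(z,t,b)=g_j(b)\,\frac{1+\epsilon tb}2\,V_t(z|x_j),$$
where $g_j\ge0$, $\sum_bg_0(b)=1$ and $\sum_bg_1(b)=1-\sigma$.

Let $\kappa=V(z^*|x_0)/V(z^*|x_1)$. A stochastic kernel does not increase the $\mathcal L_1$ norm, so
$$\|\mu_0-\kappa\mu_1\|_1\le\Lambda:=\sum_{z\ne z^*}|V(z|x_0)-\kappa V(z|x_1)|. \tag{5}$$

We now bound the left side from below. The state $s_0$ contributes $\kappa\sigma$. Summing over $t$ cancels the terms of order $\epsilon$, so
$$\sum_{t,b}\mu_j(z,t,b)=V(z|x_j)\sum_bg_j(b)+O(\epsilon^2),$$
uniformly in the attack. Hence the actions with $\hat z\ne z^*$ contribute at least $\Lambda-\kappa\sigma-O(\epsilon^2)$.

The actions with $\hat z=z^*$ contribute
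$$V(z^*|x_0)\sum_{t,b}\frac{(1+\epsilon tb)(1+\epsilon tu(z^*))}{2(1+\epsilon tv_0)(1+\epsilon tv_1)}\,|A_b+tB_b|,$$
where $A_b=g_0(b)-g_1(b)$ and $B_b=\epsilon g_0(b)(v_1-v_0)+\epsilon v_0A_b$. The fraction is at least $1/18$, and
$$\sum_t|A_b+tB_b|\ge|A_b|+|B_b|\ge\epsilon g_0(b)|v_1-v_0|.$$
In total,
$$\|\mu_0-\kappa\mu_1\|_1\ge\Lambda+\tfrac{\epsilon}{18}V(z^*|x_0)|v_1-v_0|-O(\epsilon^2).$$
This contradicts (5) for small $\epsilon$. ∎

## IV. AUTHENTICATION OVER TWO CHANNELS IN SUCCESSION

### A. A Test Channel

We construct a channel on which the opponent can forge only by naming a region that contains the receiver's posterior mean.

*Lemma 3:* For $r=1,\dots,N$, let $\phi_r:\mathcal X\to[0,1]^{d_r}$ be a map and let $\mathcal R_r\subset[0,1]^{d_r}$ be a nonempty polytope. There is a channel $\mathcal E$, with an input alphabet of the form $\mathcal X\times\mathcal J$, that has the following properties.

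(i) If every law $\pi$ on $\mathcal X$ satisfies $\mathbb E_\pi\phi_r(X)\in\mathcal R_r$ for some $r$, then $\mathcal E$ is screenable.

(ii) Let $(X,G,B)$ be arbitrary, and let $J$ be uniform and independent of them. Suppose that $(X,J)$ is sent over $\mathcal E$, that the opponent chooses the state from $G$ and its view, and that for some input $a$ the output has law $Q_a$ given every value of $B$. Then there is an index $T$, generated at random from $G$ alone, such that
$$\mathbb E[\phi_T(X)\,|\,B,T]\in\mathcal R_T\quad\text{almost surely}.$$

*Proof:* An *option* is a pair $c=(r,\xi)$, where $\xi$ is a vertex of $\mathcal R_r$. Put $K=2\sum_rd_r$, and define $w(x,c)\in[-1,1]^K$ as follows. Its first half has one block for each index. Block $r$ equals $\phi_r(x)-\xi$, and the other blocks are zero. Its second half is the negative of the first, so $\sum_kw_k(x,c)=0$. We index the coordinates by $k\in\mathbb Z_K$.

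Let $\mathcal J=\mathbb Z_{2K}$. For $h\in\mathcal J$, give the arc $H_h=\{h,\dots,h+K-1\}$ the *color* $h\bmod K$. Every $j$ lies in exactly one arc of each color. On input $(x,j)$, the view is an erasure with probability $1/2$. Otherwise it is $(x,h)$, with $H_h$ uniform among the $K$ arcs containing $j$.

The actions are the options, together with $(\text{hide},\hat x,h)$ and $(\text{emit},\hat x,h)$ for all $\hat x,h$. The latter actions have the color of $H_h$. We use $W_\omega$ with three kinds of coordinates.

- The *alarm* equals $1$ for a hide or emit action with $\hat x\ne x$ or $j\notin H_h$, and $0$ otherwise.
- For each $k$, the *check* equals $-(1-w_k(x,c))$ for an option $c$, equals $2K$ for a hide action of color $k$, and is $0$ otherwise.
- For each $k$, the *count* equals $4K-1$ for an emit action of color $k$, and $-1$ for every other action.

(i) Given an input law, let $\pi$ be the marginal of $X$. Write $\mathbb E_\pi\phi_r(X)\in\mathcal R_r$ as an average of vertices. This gives a random option $c$, independent of the input, with $\mathbb Ew(X,c)=0$.

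On an erasure, the opponent plays $c$. On a view $(x,h)$ of color $k$, it plays $(\text{hide},x,h)$ with probability $(1-w_k(x,c))/2$, and $(\text{emit},x,h)$ otherwise. Let $T$ be the color if it emits, and $c$ otherwise.

The alarm is always zero, and the checks vanish on emit actions. Given the input and $T=c$, the mean of check $k$ is proportional to
$$-\frac12(1-w_k)+\frac1{2K}\cdot\frac{1-w_k}2\cdot2K=0.$$
The counts are functions of $T$, and count $k$ has mean $\mathbb Ew_k(X,c)=0$. Now (F1) and (F2) give (3).

(ii) Given $G$ and the view, $J$ is uniform on $\mathcal J$ or on an arc. It thus takes at least two values, so by (F1) the state $s_0$ is never used. The alarm is nonnegative and has mean zero, and no arc contains another. Hence a hide or emit action with data $(\hat x,h)$ is used only when the view is $(\hat x,h)$.

Summing the counts gives $\Pr\{\text{emit}\}=1/4$. Summing the checks gives $\Pr\{\text{hide}\}=\frac12\Pr\{\text{option}\}$. So options are played with probability $1/2$, and therefore exactly on erasures. Let $c$ be drawn from $G$ by the rule that the opponent uses on an erasure.

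Now condition on $B$. Erasures and colors are independent of $(X,G,B)$. Since check $k$ and count $k$ have conditional mean zero,
$$\Pr\{\text{hide},k\,|\,B\}=\frac{1-\mathbb E[w_k(X,c)|B]}{4K},\qquad\Pr\{\text{emit},k\,|\,B\}=\frac1{4K}.$$
These add up to the probability $1/(2K)$ of a view of color $k$. Hence $\mathbb E[w(X,c)|B]=0$.

Write $c=(T,\xi)$. Block $r$ of this identity says that $\mathbb E[\phi_r(X)|B,T=r]=\mathbb E[\xi|B,T=r]$, and the right side lies in $\mathcal R_r$. ∎

### B. Characterization

The next theorem gives screenability an exact operational meaning.

*Theorem 4:* For every channel $\mathcal N$, the following are equivalent.

1) $\mathcal N$ is screenable.

2) $C(\mathcal N,\mathcal N')=0$ for every channel $\mathcal N'$ with $C(\mathcal N')=0$.

Moreover, in (3) it suffices to let $T$ take $|\mathcal Z||\mathcal S|$ values.

*Proof:* Assume 1), and let $C(\mathcal N')=0$. Fix any law of the two inputs $(\mathbf X,\mathbf X')$ and any target $(\mathbf a,\mathbf a')$. In the first round, the opponent uses Theorem 1. In the second, it forges $\mathbf a'$ from the conditional law of $\mathbf X'$ given $\mathbf T$, which is possible by Lemma 1. This is also the law of $\mathbf X'$ given $(\mathbf T,\mathbf Y)$. Hence $\mathbf Y'$ has law $Q_{\mathbf a'}$ given $\mathbf Y$, and $(\mathbf a,\mathbf a')$ is forged. Lemma 1 gives 2).

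Assume 2), and fix $a$, $\pi$ and $\delta>0$. Cover the simplex of laws on $\mathcal X$ by finitely many polytopes $\mathcal R_r$ of $\mathcal L_1$ diameter at most $\delta$. Let each $\phi_r(x)$ be the point mass at $x$. The channel $\mathcal E$ of Lemma 3 is then screenable. So $C(\mathcal E)=0$, and hence $C(\mathcal N,\mathcal E)=0$.

Send $X\sim\pi$ over $\mathcal N$, and then $(X,J)$ over $\mathcal E$. By Lemma 1, some attack forges $(a,a')$, where $a'$ is any input of $\mathcal E$. Apply Lemma 3(ii) with $G=(Z,S)$ and $B=Y$. We obtain $T$, generated from $(Z,S)$, with $P_{X|Y,T}\in\mathcal R_T$. By convexity, $P_{X|T}\in\mathcal R_T$ as well. Therefore
$$\|P_{XY|T=t}-P_{X|T=t}\times P_{Y|T=t}\|_1\le\delta \tag{6}$$
for every $t$ of positive probability.

It remains to let $\delta\to0$, which we do by a support reduction as in [16]. Discard the views that have probability zero under $\pi$. For a law $\nu$ on $\mathcal Z\times\mathcal S$, define
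$$P^\nu(x,y)=\sum_{z,s}\nu(z,s)P_{X|Z}(x|z)W(y|x,s),$$
and let $F(\nu)$ be the $\mathcal L_1$ distance between $P^\nu$ and the product of its marginals. The function $F$ is continuous and does not depend on the attack.

For $\nu=P_{ZS|T=t}$ we have $P^\nu=P_{XY|T=t}$. So by (6), $P_{ZS}$ is a mixture of laws with $F\le\delta$. By Carathéodory's theorem, $|\mathcal Z||\mathcal S|$ such laws suffice. Along some sequence $\delta\to0$, these laws and their weights converge.

The limit defines a joint law of $(Z,S,T)$. Its $Z$ marginal is the one induced by $\pi$, it yields $Y\sim Q_a$, and $F(P_{ZS|T=t})=0$ for all $t$ of positive probability. The kernel $P_{ST|Z}$ therefore satisfies (3), with the stated number of values of $T$. ∎

### C. Complexity

The test channel also shows that the original question, for one channel used alone, is computationally hard.

*Theorem 5:* Given the rational matrices $V$ and $W$, it is NP-hard to decide whether the authentication capacity is positive. This remains true under the promise that the channel either is screenable or has positive capacity.

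*Proof:* We reduce from the independent set problem [17]. Take a graph on $\mathcal X=\{1,\dots,m\}$ and an integer $2\le\ell\le m$, and put $\eta=1/(\ell m)$. Apply Lemma 3 with the following maps and polytopes.

- For each vertex $i$, take $\phi(x)=\mathbf 1\{x=i\}$ and $\mathcal R=[1/\ell+\eta,1]$.
- For each edge $\{i,i'\}$, take $\phi(x)=(\mathbf 1\{x=i\},\mathbf 1\{x=i'\})$ and $\mathcal R=[\eta,1]^2$.

Each polytope has at most four vertices, so the channel $\mathcal E$ can be written down in polynomial time. Call $\pi$ *uncovered* if $\mathbb E_\pi\phi(X)\notin\mathcal R$ for all these pairs.

The uniform law on an independent set of size $\ell$ is uncovered. Conversely, if $\pi$ is uncovered, then $I=\{i:\pi(i)\ge\eta\}$ is independent, and
$$1<|I|(1/\ell+\eta)+(m-|I|)\eta=(|I|+1)/\ell.$$
Thus $|I|\ge\ell$.

If there is no independent set of size $\ell$, then $\mathcal E$ is screenable by Lemma 3(i), and $C(\mathcal E)=0$. Otherwise, let $X$ have an uncovered law and let $J$ be uniform. If some input could be forged from this law, Lemma 3(ii) with constant $G$ and $B$ would give $T$ independent of $X$, and the law would be covered. So no input can be forged, and $C(\mathcal E)>0$ by Lemma 1. ∎

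## V. CONCLUSIONS

We have examined when channel noise can replace a secret key against an opponent who both listens and tampers. Overwritability, the conjectured criterion, is valid for all tampering channels precisely when the opponent's view is noiseless. With a noisy view, the opponent can let the input leak to the receiver and still forge perfectly, provided that it can keep track of the leak. The resulting single-letter condition describes exactly the channels that cannot help any subsequent channel of zero capacity. We have also shown that no polynomial-time criterion for authentication exists unless P = NP.

One question remains. By Theorem 4, either screenability is also necessary for $C(\mathcal N)=0$, or two channels that are each useless for authentication can be useful in succession. We do not know which alternative holds.
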